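\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\MM}{\mathbf M}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Lk}{Lk}

\title{\normalsize\textbf{Finite covers and the Rouquier dimension of cotangent bundles}}
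\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Rouquier dimension of the wrapped Fukaya category $\W(T^*M)$ is sensitive to the finite covers of the closed manifold $M$. In characteristic zero and dimension $n\geq 4$, it can attain its upper bound $n$ only if $M$ has infinitely many finite covers. We then construct a closed aspherical $12$-manifold whose $s$-th power gives Rouquier dimension exactly $11s$ over any uncountable field. Thus every integer between $11n/12$ and $n$ is realized by a closed aspherical $n$-manifold, although the Lusternik--Schnirelmann category and the generation time of a cotangent fiber equal $n$ for all such manifolds. The upper bounds come from a filtration of the diagonal bimodule whose top layers are not needed for any individual object.
\end{abstract}

\section{Introduction}

The Rouquier dimension of a triangulated category \cite{Rou08} is the least number of cones with which a single object builds all others, when sums, shifts and summands are free of charge. Let $M$ be a closed connected smooth $n$-manifold and let $k$ be a field. With its canonical grading and orientation data, the wrapped Fukaya category of $T^*M$ satisfies
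\begin{equation}\label{eq:abouzaid}
\Perf \W(T^*M)\simeq \Perf C_*(\Omega M;k)
\end{equation}
by \cite{Abo11,Abo12,GPS24}. We write $\Rdim\W(T^*M)$ for the Rouquier dimension of this category. Bai and C\^ot\'e \cite{BC23} proved that
\begin{equation}\label{eq:BC}
\Rdim \W(T^*M)\leq n;
\end{equation}
see also \cite{FH23}. Hanlon, Hicks and Lazarev \cite{HHL23} replaced the right side by the Lusternik--Schnirelmann category of $M$, and also by one less than the number of critical values of any Morse function. The opening question of their paper asks for $\Rdim\W(T^*M)$ in terms of the topology of $M$.

Aspherical manifolds are the case in which there is an obvious guess. If $M$ is aspherical with fundamental group $\Gamma$, then \eqref{eq:abouzaid} is the category of perfect complexes over the group algebra $k\Gamma$, a ring of global dimension $n$. The Lusternik--Schnirelmann category is $n$, and a cotangent fiber, which corresponds to $k\Gamma$, has generation time exactly $n$. Equality holds in \eqref{eq:BC} for tori. More generally, the perfect complexes over a commutative noetherian regular ring have Rouquier dimension equal to the global dimension \cite{Rou08,Let25}. One would therefore expect the answer $n$ for every aspherical $M$. We show that this fails by an amount proportional to $n$.

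\subsection{Results}

All manifolds are smooth and connected unless stated otherwise.

\begin{mainthm}\label{thm:main}
There is a closed aspherical $12$-manifold $\MM$ such that
\[
\Rdim \W\bigl(T^*(\MM^s\times T^j)\bigr)\leq 11s+j
\]
for all $s,j\geq0$ and every field $k$, with equality if $k$ is uncountable. In particular, over $\mathbb C$, every integer $r$ with $11n/12\leq r\leq n$ equals $\Rdim\W(T^*M)$ for some closed aspherical $n$-manifold $M$.
\end{mainthm}

In algebraic terms, the Rouquier dimension of the group algebra of a Poincar\'e duality group can fall short of the cohomological dimension by any prescribed amount. We know of no earlier example of a closed aspherical manifold for which \eqref{eq:BC} is strict.

The drop is caused by a shortage of finite covers. This obstruction applies whether or not the manifold is aspherical.

\begin{mainthm}\label{thm:covers}
Let $M$ be a closed manifold of dimension $n\geq4$. Suppose that $M$ has no nontrivial connected finite cover, or that $k$ has characteristic zero and $M$ has only finitely many connected finite covers. Then $\Rdim\W(T^*M)\leq n-1$.
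\end{mainthm}

It does not follow formally that these drops accumulate in products, because a product has many objects that are unrelated to objects of the factors. We prove that they do under a stronger hypothesis. Recall Higman's group
\begin{equation}\label{eq:higman}
\mathsf H=\langle\, h_i,\ i\in\ZZ/4 \mid h_ih_{i+1}h_i^{-1}=h_{i+1}^2\,\rangle,
\end{equation}
which is infinite and has no nontrivial finite quotient \cite{Hig51}. Call a group $\Gamma$ \emph{Higman-generated} if it is normally generated by the images of the homomorphisms $\mathsf H\to\Gamma$.

\begin{mainthm}\label{thm:products}
Let $M_1,\dots,M_s$ be closed manifolds of dimension at least $4$ with Higman-generated fundamental groups, and let $N$ be any closed manifold. Then $M=M_1\times\dots\times M_s\times N$ satisfies $\Rdim\W(T^*M)\leq \dim M-s$ over every field.
\end{mainthm}

For the upper bounds, we filter the diagonal bimodule by product bimodules, using the zero section and a truncation of it in addition to the cotangent fiber. The filtration is no shorter than the one given by a Morse function. Its advantage is that, on any given object, the obstruction to discarding the top layers is a bimodule map out of the augmentation ideal $I\subset k\pi_1M$. In Theorem~\ref{thm:covers}, such a map vanishes because all finite-dimensional representations are trivial. In Theorem~\ref{thm:products}, an induction over all extensions of the ground field shows that every group element is algebraic modulo the kernel of the map, and the relations \eqref{eq:higman} force that kernel to be all of $I$.

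\subsection{Further context}

The mechanism has relatives in ring theory. In characteristic zero the $m$-th Weyl algebra has global dimension $m$ rather than $2m$ \cite{Rin62,Roo72}, and generic quantum tori show a larger collapse \cite{MP88}. The absence of finite-dimensional modules, and localization to fields of rational functions, are familiar ideas from that subject. In group theory the analogue is Strebel's theorem that infinite index subgroups of a Poincar\'e duality group have smaller cohomological dimension \cite{Str77}. Our setting differs in that the trivial module is always present, so the global dimension does not drop. The trivial module has to be absorbed into the generator without spending a cone, and in a way that is compatible with products.

The manifold $\MM$ comes from a twisted form of Davis's reflection group trick and its polyhedral product generalization \cite{Dav83,Dav12}. Mess used the reflection trick to obtain closed aspherical manifolds whose groups are not residually finite \cite{Mes90}. The idea of a central extension whose center dies in finite quotients goes back to Deligne \cite{Del78}. We believe that closed aspherical manifolds without finite covers were first found by Belegradek, and we claim no novelty for their existence. We give a full construction because we need two further properties of $\MM$. The lower bound in Theorem~\ref{thm:main} adapts the generic point arguments of \cite{Rou08,Opp09}.

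These results do not give a formula for $\Rdim\W(T^*M)$ for general $M$. They also give no new bound on the diagonal dimension, since the splittings we construct depend on the object.

\subsection{Outline}

Section~\ref{sec:cat} introduces layered diagonals and their effective length. Section~\ref{sec:top} constructs a layered diagonal for $C_*(\Omega M)$ and builds the manifold $\MM$. The three theorems are proved in Section~\ref{sec:app}, and Section~\ref{sec:q} collects some questions.

\section{Categorical setup}\label{sec:cat}

\subsection{Rouquier dimension and cell modules}

For an object $G$ of a triangulated category, let $\langle G\rangle_1$ consist of the summands of finite sums of shifts of $G$. Let $\langle G\rangle_{m+1}$ consist of the summands of extensions of an object of $\langle G\rangle_1$ by an object of $\langle G\rangle_m$. The Rouquier dimension is the least $r$ such that $\langle G\rangle_{r+1}$ is the whole category for some $G$.

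Complexes are graded homologically, and $[1]$ raises degrees by one. Throughout, $A$ is a dg algebra over $k$ concentrated in nonnegative degrees, and $\bar A=H_0(A)$. Bimodules are modules over $A^e=A\otimes A^{op}$.

A \emph{cell module} is a dg module $P$ that is free of finite rank as a graded module. The elements of a homogeneous basis are its \emph{cells}. Let $P_{\leq j}$ be the dg submodule generated by the elements of degree at most $j$. This filtration is preserved by all chain maps of modules, and $P_{\leq j}/P_{\leq j-1}$ is a finite sum of copies of $A[j]$. The dual $P^\vee=\Hom_A(P,A)$ is a cell module on the other side, with the degrees of the cells negated. Tensor products with cell modules, and maps out of them, do not need to be derived. The objects of $\Perf A$ are the summands of cell modules in the derived category. The same terminology applies to bimodules.

We use the following consequence of compactness \cite[Proposition 2.2.4]{BV03}.

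\begin{lemma}\label{lem:compact}
Let $F,G\in\Perf A$. Suppose that $F$ is a summand of a module having a filtration with $m$ layers, each a possibly infinite direct sum of shifts of summands of $G$. Then $F\in\langle G\rangle_m$.
\end{lemma}

\subsection{Layered diagonals}

\begin{definition}
A \emph{layered bimodule} is a dg bimodule $L$ with a finite increasing filtration $(L_j)_{j\in \ZZ}$ such that each layer $\gr_jL=L_j/L_{j-1}$ is a finite direct sum of bimodules $P\otimes_kQ$, where $P$ is a left cell module and $Q$ is a right cell module. It is a \emph{layered diagonal} if $L_{-1}=0$ and $L$ is quasi-isomorphic to $A$.
\end{definition}

Let $K\supset k$ be a field, and let $E$ and $F$ be arbitrary right and left dg modules over $A_K=K\otimes A$. The complex $E\otimes_{A_K}L_K\otimes_{A_K}F$ is filtered. We write $\C_K(L;E,F)$ for the first page of its spectral sequence. This is a complex with terms
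\[
\C_K(L;E,F)_j=H_*\bigl(E\otimes_{A_K}(\gr_jL)_K\otimes_{A_K}F\bigr),
\]
where we suppress the internal grading. A summand $P\otimes Q$ of $\gr_jL$ contributes
\begin{equation}\label{eq:term}
H_*(E\otimes_AP)\otimes_KH_*(Q\otimes_AF).
\end{equation}

\begin{example}\label{ex:cell}
A cell bimodule $\Theta$ is layered by the submodules $\Theta_{\leq j}$. Put $\bar\Theta=\bar A\otimes_A\Theta\otimes_A\bar A$, a complex of free $\bar A$-bimodules. Up to the usual signs,
\[
\C_K(\Theta;E,F)=\bar\Theta\otimes_{\bar A^e}\bigl(H_*F\otimes_KH_*E\bigr).
\]
\end{example}

\begin{definition}
A layered diagonal $L$ has \emph{effective length at most $r$} if $H_j\,\C_K(L;E,F)=0$ for all $j>r$, all fields $K\supset k$, and all $E$ and $F$.
\end{definition}

\begin{prop}\label{prop:length}
If $A$ has a layered diagonal of effective length at most $r$, then $\Rdim\Perf A\leq r$.
\end{prop}

\begin{proof}
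Let $G$ be the direct sum of the finitely many modules $P$ that occur in the layers. Let $F$ be a cell module and take $E=F^\vee$, so that $E\otimes_AL_j\otimes_AF=\Hom_A(F,L_j\otimes_AF)$. The second page of the spectral sequence vanishes in filtration degrees above $r$. Hence
\[
H_0\Hom_A(F,L_r\otimes_AF)\longrightarrow H_0\Hom_A(F,L\otimes_AF)
\]
is surjective. Since $L\otimes_AF\simeq F$, it follows that $F$ is a summand of $L_r\otimes_AF$ in the derived category. This module has $r+1$ layers. Each is a sum of modules $P\otimes_k(Q\otimes_AF)$, and so is quasi-isomorphic to a sum of shifts of summands of $G$. Lemma~\ref{lem:compact} gives $F\in\langle G\rangle_{r+1}$.
\end{proof}

\subsection{Extending the ground field}

The next lemma is the reason for allowing all fields $K$ in the definition of effective length.

\begin{lemma}\label{lem:torsion}
Let $L$ be a layered diagonal of effective length at most $r$. Let $x$ and $y$ be closed degree zero endomorphisms of the $A_K$-modules $F$ and $E$ respectively. Denote by the same letters the commuting operators they induce on $W=H_r\,\C_K(L;E,F)$. If $w\in W$ satisfies $xw=yw$, then $p(x)w=0$ for some nonzero $p\in K[t]$.
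\end{lemma}

\begin{proof}
Put $K'=K(t)$. Let $t$ act on $F$ by $x$ and on $E$ by $y$, and form the $A_{K'}$-modules $F'=K'\otimes_{K[t]}F$ and $E'=K'\otimes_{K[t]}E$. Localization is exact, so $H_r\,\C_K(L;E',F')=S^{-1}W$, where $S$ is the set of products $p(x)q(y)$ of nonzero polynomials.

For any two vector spaces $U,U'$ over $K'$, the sequence
\[
0\longrightarrow U\otimes_KU'\xrightarrow{\ 1\otimes t-t\otimes1\ }U\otimes_KU'\longrightarrow U\otimes_{K'}U'\longrightarrow0
\]
is exact. Indeed, it suffices to check this for $U=U'=K'$, and $K'\otimes_KK'$ is a domain. By \eqref{eq:term}, we obtain a short exact sequence of complexes
\[
0\longrightarrow\C_K(L;E',F')\xrightarrow{\ x-y\ }\C_K(L;E',F')\longrightarrow\C_{K'}(L;E',F')\longrightarrow0.
\]
The last complex has no homology in degree $r+1$, so $x-y$ is injective on $S^{-1}W$. Hence $w$ maps to zero in $S^{-1}W$, which means that $p(x)q(y)w=0$ for some nonzero $p$ and $q$. As $xw=yw$, this gives $p(x)q(x)w=0$.
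\end{proof}

\section{Topological tools: a layered diagonal and an aspherical manifold}\label{sec:top}

\subsection{Chains on the loop space}\label{subsec:loop}

Let $M$ be a closed $n$-manifold with fundamental group $\Gamma$, and let $A=A_M$ be the dg algebra of chains on its Moore loop space. Then $\bar A=k\Gamma$, and $A_{M\times N}$ is quasi-isomorphic to $A_M\otimes A_N$. Let $I\subset k\Gamma$ be the augmentation ideal. We need two standard facts.

First, the diagonal bimodule $A$ is quasi-isomorphic to a cell bimodule $D$ with cells in degrees $0,\dots,n$. To see this, identify bimodules with $\infty$-local systems on $M\times M$. The diagonal bimodule is the pushforward of the constant system along the diagonal map. When $M$ is filtered by skeleta, each $j$-cell contributes one cell of degree $j$. In particular, $D$ is a layered diagonal of effective length at most $n$.

Second, if $M$ is orientable, then $A$ is Calabi--Yau of dimension $n$ \cite[Section 5]{BD19}. That is, there is a quasi-isomorphism of bimodules
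\begin{equation}\label{eq:CY}
D^\vee[n]\simeq A.
\end{equation}
For aspherical $M$, this is Poincar\'e duality for $\Gamma$, induced up to $\Gamma\times\Gamma$.

\begin{prop}\label{prop:diagonal}
Suppose that $M$ is orientable and $n\geq4$. There are a layered diagonal $L=L_{n+1}$, a cell bimodule $\Theta=\Theta_{\leq n+1}$, and a chain map of bimodules $L\to\Theta$ with the following properties.
\begin{enumerate}
\item The map sends $L_j$ into $\Theta_{\leq j}$ for all $j$, and it is an isomorphism on the layers $n$ and $n+1$.
\item For every $k\Gamma$-bimodule $W$,
\[
H_{n+1}(\bar\Theta\otimes_{\bar A^e}W)=0
\qquad\text{and}\qquad
H_n(\bar\Theta\otimes_{\bar A^e}W)\cong\Hom_{\bar A^e}(I,W).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The left and right modules $D\otimes_Ak$ and $k\otimes_AD$ are cell models for $k$, with cells in degrees $0,\dots,n$. Represent the augmentation $A\to k$ by a chain map of cell bimodules
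\[
\delta\colon D\longrightarrow (D\otimes_Ak)\otimes_k(k\otimes_AD).
\]
Dualizing and shifting by $n$ gives a chain map $f\colon Z\to D'$. Here $D'=D^\vee[n]$ has cells in degrees $0,\dots,n$, and
\[
Z=(P\otimes_kQ)[-n]
\]
for left and right cell modules $P$ and $Q$ with cells in degrees $0,\dots,n$. Let
\[
L=Z\oplus Z[1]\oplus D'\qquad\text{and}\qquad\Theta=L/Z=Z[1]\oplus D'
\]
be the mapping cylinder and the mapping cone of $f$. Then $L\simeq D'\simeq A$ by \eqref{eq:CY}, and the cells of $\Theta$ have degree at most $n+1$.

We filter $Z$ by treating each of $P_{\leq n-2}$ and $Q_{\leq n-2}$ as a single step:
\[
Z^m=\sum_{\substack{p,q\in\{n-2,\,n-1,\,n\}\\ p+q-n\leq m}}(P_{\leq p}\otimes Q_{\leq q})[-n].
\]
This is a tensor product of two three-step filtrations, so each $Z^m/Z^{m-1}$ is a direct sum of tensor products of cell modules. We have $Z^m\subset Z_{\leq m}$ for all $m$, with equality for $m\geq n-2$. Also $Z^m=0$ for $m<n-4$, and in particular $Z^{-1}=0$. Define $L_{-1}=0$ and
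\[
L_j=Z\oplus Z^{j-1}[1]\oplus D'_{\leq j}\qquad(j\geq0).
\]
Since $f(Z^{j-1})\subset D'_{\leq j-1}$, each $L_j$ is a dg sub-bimodule, and the layers split as dg bimodules:
\[
\gr_0L=Z\oplus D'_{\leq0},\qquad
\gr_jL=(Z^{j-1}/Z^{j-2})[1]\oplus D'_{\leq j}/D'_{\leq j-1}\quad(j\geq1).
\]
Thus $L$ is a layered diagonal. The projection to $\Theta$ sends $L_j$ into $\Theta_{\leq j}$, and $L_j$ is the full preimage of $\Theta_{\leq j}$ for $j\geq n-1$. This proves (1).

For (2), put $J=\cone(\delta)[-1]$, so that $\Theta\cong J^\vee[n]$. Regarding $W$ as a dg bimodule in degree zero, we have
\[
\bar\Theta\otimes_{\bar A^e}W\cong\Hom_{A^e}(J,W)[n].
\]
The cell bimodule $J$ is a model for the kernel of the augmentation $A\to k$. Its homology lies in nonnegative degrees, and $H_0J=I$. Hence, in the derived category, every map $J\to W[-1]$ is zero, and the maps $J\to W$ are the bimodule maps $I\to W$.
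\end{proof}

\begin{remark}
Up to shifts and sums, the left modules in the layers of $L$ are $A$, $P$ and $P_{\leq n-2}$. Under \eqref{eq:abouzaid}, the first is a cotangent fiber and the second is the zero section.
\end{remark}

\subsection{Algebraic representations of Higman's group}

The following is a linear version of Higman's argument.

\begin{lemma}\label{lem:higman}
Let $R$ be an algebra over a field $K$, and let $\Gamma$ be a Higman-generated group. Every homomorphism $\Gamma\to R^\times$ whose values are all algebraic over $K$ is trivial.
\end{lemma}

\begin{proof}
It suffices to show that algebraic units $h_i\in R$ satisfying \eqref{eq:higman} are equal to $1$. We may assume that $K$ is algebraically closed. Each $h_i$ is conjugate to its square, so the finite set of roots of its minimal polynomial is closed under squaring. These roots are therefore roots of unity. Choose $m\geq1$ such that every $h_i^m$ is unipotent.

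In positive characteristic, it follows that the $h_i$ have finite order. In characteristic zero, conjugation by $h_i^m$ is a unipotent linear operator on $R$, and it multiplies the nilpotent element $\log(h_{i+1}^m)$ by $2^m$. So $\log(h_{i+1}^m)=0$, and again the $h_i$ have finite order.

Let $m_i$ be the order of $h_i$. The relations show that $m_{i+1}$ divides $2^{m_i}-1$. Suppose that not all $m_i$ are $1$, and let $\ell$ be the least prime dividing one of them, say $\ell\mid m_{i+1}$. The order of $2$ modulo $\ell$ exceeds $1$ and divides both $m_i$ and $\ell-1$. This contradicts the choice of $\ell$.
\end{proof}

In particular, a Higman-generated group has no nontrivial finite quotient. A manifold with such a fundamental group is therefore orientable.

\subsection{A twisted polyhedral product}

\begin{prop}\label{prop:manifold}
There is a closed aspherical $12$-manifold $\MM$ such that
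\begin{enumerate}
\item $\pi_1\MM$ is Higman-generated, and
\item for every field $k$, some connected covering space of $\MM$ admits a map to $T^{11}$ that is nonzero on $H_{11}(-;k)$.
\end{enumerate}
\end{prop}

\begin{proof}
We start from a torus bundle over a $4$-manifold with corners, and close it up with knot exteriors.

\medskip\noindent\emph{Step 1: the bundle.}
The group $\mathsf H$ has a finite aspherical presentation complex, and $h_0$ has infinite order \cite{Hig51,DV73}. Take nine copies $\mathsf H^{(0)},\dots,\mathsf H^{(8)}$, and let $h^{(i)}\in \mathsf H^{(i)}$ be the copy of $h_0$. Let $z_1,\dots,z_8$ be a basis of $\ZZ^8$, and put $z_0=1$. Amalgamate the nine groups $\mathsf H^{(i)}\times\ZZ^8$ along their subgroups $\langle h^{(i)}\rangle\times\ZZ^8$, identifying the copies of $\ZZ^8$ and setting $h^{(i)}=h^{(0)}z_i$. The result is a central extension
\[
1\longrightarrow\ZZ^8\longrightarrow\widetilde\pi\longrightarrow\pi\longrightarrow1,
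\]
where $\pi$ is the amalgam of the $\mathsf H^{(i)}$ along an infinite cyclic group. Since $z_i=(h^{(0)})^{-1}h^{(i)}$, the group $\widetilde\pi$ is generated by the nine copies of $\mathsf H$.

The amalgam $\pi$ is the fundamental group of a finite aspherical $2$-complex. Let $X$ be a compact $4$-dimensional handlebody homotopy equivalent to this complex. The class of the extension lies in $H^2(X;\ZZ^8)$. It defines principal $T^2$-bundles $Y_0,Y_1,Y_2,Y_3$ over $X$ whose fiber product $Y$ has fundamental group $\widetilde\pi$.

\medskip\noindent\emph{Step 2: the manifold.}
Let $\mathcal T$ be the barycentric subdivision of a smooth triangulation of $\partial X$. It is a flag complex. Give each vertex a color in $\{0,1,2,3\}$, namely the dimension of the simplex of which it is the barycenter. As in the reflection group trick \cite[Section 17]{Dav83}, regard $X$ as a smooth manifold with corners whose boundary faces are the cells $X_\tau$ dual to the simplices $\tau$ of $\mathcal T$. Let $\partial_cX$ be the union of the facets $X_u$ over the vertices $u$ of color $c$. It is a disjoint union of disks, so we can fix a trivialization of $Y_c$ near $\partial_cX$.

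Let $V$ be the exterior of the trefoil knot, and identify $\partial V$ with $T^2$. The manifold $V$ is aspherical, and $\pi_1\partial V$ injects into $\pi_1V$ and normally generates it. Define
\[
Y_c^+=Y_c\cup_{\partial_cX\times T^2}(\partial_cX\times V),
\qquad
\MM=Y_0^+\times_XY_1^+\times_XY_2^+\times_XY_3^+.
\]
This space is compact and connected.

To see that it is a manifold, put $V^+=V\cup(T^2\times[0,\infty))$. Choose a smooth function $\rho\colon V^+\to[0,\infty)$ that vanishes on $V$ and is given on $T^2\times(0,\infty)$ by an increasing diffeomorphism of $(0,\infty)$. Suppose that $x\in X$ lies in $\partial_cX$ exactly for the colors $c$ in a set $\sigma$. Take a small chart $[0,\infty)^\sigma\times\RR^{4-|\sigma|}$ at $x$ whose corner coordinates are fixed defining functions for the $\partial_cX$. The part of $\MM$ over this chart is an open subset of
\[
(V^+)^\sigma\times(T^2)^{4-|\sigma|}\times\RR^{4-|\sigma|},
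\]
and the corner coordinates of the projection to $X$ are given by $\rho$. These charts are smoothly compatible. So $\MM$ is a closed smooth $12$-manifold.

\medskip\noindent\emph{Step 3: the fundamental group.}
We can build $\MM$ from $Y$ by attaching one piece for each simplex $\tau$ of $\mathcal T$, in order of increasing dimension. If $\tau$ has $m$ vertices, the piece is $X_\tau\times V^m\times(T^2)^{4-m}$, and it is attached along $X_\tau\times\partial(V^m)\times(T^2)^{4-m}$. The attaching region is connected and contains a fiber of $Y$, so its fundamental group normally generates that of the piece. By van Kampen's theorem and induction, the image of $\pi_1Y=\widetilde\pi$ normally generates $\pi_1\MM$. This proves (1).

\medskip\noindent\emph{Step 4: asphericity.}
Let $\widetilde X$ be the universal cover of $X$. Write $\widetilde{\mathcal T}$ and $\partial_c\widetilde X$ for the preimages of $\mathcal T$ and $\partial_cX$. The complex $\widetilde{\mathcal T}$ is again a barycentric subdivision, hence flag. Since $\widetilde X$ and the components of $\partial_c\widetilde X$ are contractible, the chosen trivialization of $Y_c$ over $\partial_c\widetilde X$ extends over $\widetilde X$. Hence $\MM$ is covered by
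\[
\widehat\MM=\{(x,v_0,\dots,v_3)\in\widetilde X\times V^4 \mid \text{for each }c,\ x\in\partial_c\widetilde X\text{ or }v_c\in\partial V\}.
\]
Replacing $V$ by its universal cover $\widetilde V$ in this formula gives a further covering space.

Let $B$ be the cube complex whose vertices are the simplices of $\widetilde{\mathcal T}$, including the empty simplex, with one cube $[\tau',\tau'']$ for each inclusion $\tau'\subset\tau''$. The cubes with $\tau'\neq\emptyset$ form a copy of $\partial\widetilde X$, on which $B$ is a cone. The cubes for which $\tau'$ has a vertex of color $c$ form $\partial_c\widetilde X$. Both $\widetilde X$ and $B$ are contractible, so they are homotopy equivalent relative to $\partial\widetilde X$. Likewise, the components of $\partial\widetilde V$ are planes. So the pair $(\widetilde V,\partial\widetilde V)$ is homotopy equivalent to $(C\Lambda,\Lambda)$, where $\Lambda$ is a discrete set and the tree $C\Lambda$ is the cone on it. These maps and homotopies preserve the conditions in the formula for $\widehat\MM$. Therefore a covering space of $\MM$ is homotopy equivalent to the cube complex
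\[
\{(x,v_0,\dots,v_3)\in B\times(C\Lambda)^4 \mid \text{for each }c,\ x\in\partial_c\widetilde X\text{ or }v_c\in\Lambda\}.
\]

There are two kinds of edges at a vertex $(\tau,v)$ of this complex. An edge of the first kind adds a vertex of $\Lk(\tau)$ to $\tau$. An edge of the second kind belongs to a color $c$ occurring in $\tau$. It either moves $v_c$ along an edge of $C\Lambda$ or, if $v_c\in\Lambda$, deletes the vertex of color $c$ from $\tau$. A set of edges spans a cube exactly when those of the first kind span a simplex of $\Lk(\tau)$ and there is at most one of the second kind for each color. Thus the link of $(\tau,v)$ is the join of $\Lk(\tau)$ with some discrete sets, which is a flag complex. By Gromov's criterion and the Cartan--Hadamard theorem \cite[II.5.20, II.4.1]{BH99}, the cube complex is aspherical. Hence so is $\MM$.

\medskip\noindent\emph{Step 5: the map to a torus.}
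Let $U=V_+\cup V_-$ be the double of $V$. Fix a $3$-simplex $\{u_0,\dots,u_3\}$ of $\widetilde{\mathcal T}$, where $u_c$ has color $c$. Define $\psi\colon\widehat\MM\to U^4$ by placing the coordinate $v_c$ in $V_+$ if $x$ lies in the facet $\widetilde X_{u_c}$, and in $V_-$ otherwise. This is continuous, because facets of the same color are disjoint and $v_c\in\partial V$ away from them.

The part of $\widehat\MM$ over $\widetilde X_{u_0}$ is a product $V\times N$. By the charts of Step 2, $N$ is a closed $9$-manifold, and it is orientable because $\MM$ is. On $\partial V\times N$, the map $\psi$ is the product of the inclusion $\partial V\subset U$ with a map $N\to U^3$. The four chosen facets meet in a single point. So $N\to U^3$ is a homeomorphism over the interior of $V_+^3$, and it has degree $\pm1$.

Since $V$ is Seifert fibered with nonempty boundary, it is finitely covered by $\Sigma_0\times S^1$ for a compact connected oriented surface $\Sigma_0$, which we may take to have at least two boundary circles. Doubling gives a finite cover $U'=\Sigma\times S^1$ of $U$. The preimage of $\partial V$ contains a torus $\gamma\times S^1$ with $\gamma\subset\Sigma$ nonseparating. Choose a degree one map $\Sigma\to T^2$ that takes $\gamma$ with degree one to the first circle factor. It gives a degree one map $\beta\colon U'\to T^3$, and a map $\alpha\colon U'\to T^2$ of degree one on $\gamma\times S^1$.

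Pull the cover $(U')^4\to U^4$ back along $\psi$. The resulting covering space of $\widehat\MM$ contains $(\gamma\times S^1)\times N'$, where $N'$ is the induced finite cover of $N$ and maps to $(U')^3$ with degree $\pm1$. The map $\alpha\times\beta^3$ sends this closed oriented $11$-manifold to $T^{11}$ with degree $\pm1$. Passing to a suitable component proves (2).
\end{proof}

\section{Applications: bounds on the Rouquier dimension}\label{sec:app}

\subsection{Upper bounds from the augmentation ideal}

\begin{prop}\label{prop:step}
Let $M$, $\Gamma$, $A$ and $L$ be as in Proposition~\ref{prop:diagonal}. Let $A'$ be a nonnegatively graded dg algebra with a layered diagonal $L'$ of effective length at most $r$. For right and left modules $E,F$ over $(A\otimes A')_K$, put
\[
W_j=H_j\,\C_K(L';E,F).
\]
This is a $K\Gamma$-bimodule through the actions of $A$ on $F$ and $E$. Suppose that $\Hom_{\bar A^e}(I,W_r)=0$ for all $K$, $E$ and $F$. Then $L\otimes L'$, with the tensor product filtration, is a layered diagonal for $A\otimes A'$ of effective length at most $n-1+r$.
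\end{prop}

\begin{proof}
The layers are $\bigoplus_{i+j=m}\gr_iL\otimes\gr_jL'$, so $L\otimes L'$ is a layered diagonal. The complex $\C_K(L\otimes L';E,F)$ is the total complex of a bounded double complex indexed by $(i,j)$. Let $\mathcal E_{i,j}$ be the result of taking homology first in the $j$-direction and then in the $i$-direction. It suffices to show that $\mathcal E_{i,j}=0$ whenever $i+j\geq n+r$.

For fixed $i$, the complex in the $j$-direction is the direct sum of the complexes
\[
\C_K(L';\,E\otimes_AP,\ Q\otimes_AF)
\]
over the summands $P\otimes Q$ of $\gr_iL$. So $\mathcal E_{i,j}=0$ for $j>r$. As $i\leq n+1$, only the groups $\mathcal E_{n+1,j}$ and $\mathcal E_{n,r}$ remain.

Apply the same construction to $\Theta\otimes L'$. The layers of $\Theta$ are free, so as in Example~\ref{ex:cell}, homology in the $j$-direction gives the complexes $\bar\Theta\otimes_{\bar A^e}W_j$. The map $L\to\Theta$ induces a map of double complexes that is an isomorphism for $i\geq n$. On iterated homology it is therefore an isomorphism for $i=n+1$ and an injection for $i=n$. By Proposition~\ref{prop:diagonal}(2), $\mathcal E_{n+1,j}=0$ for all $j$, and $\mathcal E_{n,r}$ embeds in $\Hom_{\bar A^e}(I,W_r)=0$.
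\end{proof}

In the next two proofs we write $I_K=K\otimes I$ and extend maps out of $I$ linearly over $K$.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Suppose first that $M$ has no nontrivial connected finite cover. Then $M$ is orientable. We apply Proposition~\ref{prop:step} with $A'=L'=k$ and $r=0$. Let
\[
\phi\colon I_K\longrightarrow W_0=H_*F\otimes_KH_*E
\]
be a bimodule map. The ideal $I_K$ is finitely generated as a right ideal. So the image of $\phi$ lies in $U\otimes_KH_*E$ for some finite-dimensional subspace $U\subset H_*F$. The smallest such $U$ is $\Gamma$-invariant, because the image is also a left submodule. Finitely generated linear groups are residually finite by Malcev's theorem, so $\Gamma$ acts trivially on $U$. Hence $\phi(I_K^2)=I_K\phi(I_K)=0$. The abelianization of $\Gamma$ is trivial, so $I_K/I_K^2=H_1(\Gamma;K)=0$. Thus $\phi=0$, and Proposition~\ref{prop:length} gives the bound.

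Now suppose that $k$ has characteristic zero and $M$ has finitely many connected finite covers. Then there is a finite cover $p\colon M'\to M$ such that $M'$ has no nontrivial connected finite cover. The functors $p^*$ and $p_!$ on $\infty$-local systems preserve perfect objects, and every $F$ is a summand of $p_!p^*F\simeq F\otimes p_!k$. By the first case, $\Perf A_{M'}=\langle G\rangle_n$ for some $G$. It follows that $\Perf A_M=\langle p_!G\rangle_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
We show by induction on $s$ that $A_{M_1}\otimes\dots\otimes A_{M_s}\otimes A_N$ has a layered diagonal of effective length at most $\dim M-s$. The theorem then follows from Proposition~\ref{prop:length}. For $s=0$, use the cell bimodule $D$ of Section~\ref{subsec:loop}.

For the inductive step, put $A=A_{M_1}$ and $\Gamma=\pi_1M_1$, and let $A'$ be the tensor product of the other factors. By induction, $A'$ has a layered diagonal $L'$ of effective length at most $r=\dim M-\dim M_1-(s-1)$. We verify the hypothesis of Proposition~\ref{prop:step}.

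Let $\phi\colon I_K\to W_r$ be a bimodule map, and let $g\in\Gamma$. Choose an element of degree zero in $A$ representing $g$. Its actions on $F$ and $E$ are closed $A'_K$-linear endomorphisms $x$ and $y$, which induce left and right multiplication by $g$ on $W_r$. The element $w=\phi(g-1)$ satisfies $gw=wg$. By Lemma~\ref{lem:torsion}, there is a nonzero polynomial $p$ with $p(g)w=0$. In other words,
\[
p(g)(g-1)\in\ker\phi.
\]
Now $\ker\phi$ is a two-sided ideal of $K\Gamma$, and we have shown that every element of $\Gamma$ becomes algebraic in $K\Gamma/\ker\phi$. By Lemma~\ref{lem:higman}, $g-1\in\ker\phi$ for all $g$. Hence $\phi=0$.
\end{proof}

\subsection{Lower bounds from maps to tori}

\begin{prop}\label{prop:lower}
Let $k$ be uncountable and let $M$ be a closed aspherical manifold. Suppose that a connected covering space $M'$ of $M$, of any degree, admits a map $\varphi\colon M'\to T^r$ that is nonzero on $H_r(-;k)$. Then $\Rdim\W(T^*M)\geq r$.
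\end{prop}

\begin{proof}
Put $\Gamma=\pi_1M$, $\Gamma'=\pi_1M'$ and $R=k[\ZZ^r]$. The map $\varphi$ gives a homomorphism $\Gamma'\to\ZZ^r$, and hence an exact functor
\[
\Psi=R\otimes^{\mathbb L}_{k\Gamma'}(-)\colon D(k\Gamma)\longrightarrow D(R).
\]
Fix $G\in\Perf k\Gamma$. We will find a perfect complex outside $\langle G\rangle_r$.

For a character $\chi\in(k^\times)^r$, let $k_\chi$ be the corresponding $R$-module. The homology $H_*\Psi(G)$ is a countable increasing union of finitely generated $R$-modules, each of which is free over a dense open subset of $\operatorname{Spec}R$. Since $k$ is uncountable, we can choose $\chi$ in all of these open sets. Then
\begin{equation}\label{eq:generic}
\Tor^R_j(k_\chi,H_*\Psi(G))=0\qquad\text{for all }j>0.
\end{equation}

Consider the homological functor $h(C)=H_*(k_\chi\otimes^{\mathbb L}_RC)$ on $D(R)$. A basis $\theta_1,\dots,\theta_r$ of $\Ext^1_R(k_\chi,k_\chi)$ acts on $h$ by natural transformations of degree $-1$. They vanish on the image of $H_*C\to h(C)$, because the composites $R\to k_\chi\to k_\chi[1]$ are zero. By \eqref{eq:generic}, this image is all of $h(C)$ when $C=\Psi(G)$. The ghost lemma \cite[Lemma 4.11]{Rou08} says that a composite of $r$ natural transformations of homological functors, each vanishing on all shifts of $G$, vanishes on $\langle G\rangle_r$. So $\theta=\theta_1\cdots\theta_r$ acts by zero on $h(\Psi F)$ for all $F\in\langle G\rangle_r$.

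Choose a finite subcomplex $S\subset M'$ such that $\varphi_*\colon H_r(S;k)\to H_r(T^r;k)$ is nonzero, and let $\widetilde S$ be its preimage in the universal cover. The twisted chain complex $F'=C_*(\widetilde S;k)\otimes\chi$ is a finite free complex over $k\Gamma'$. Hence $F=k\Gamma\otimes_{k\Gamma'}F'$ is perfect, and $\Psi F$ has $C=R\otimes_{k\Gamma'}F'$ as a direct summand. The equivariant lift $\widetilde S\to\RR^r$ of $\varphi$ induces a map
\[
C\longrightarrow C_*(\RR^r;k)\otimes\chi\simeq k_\chi.
\]
Applying $h$ to it gives $\varphi_*\colon H_*(S;k)\to H_*(T^r;k)$, which is nonzero in degree $r$. The Koszul resolution shows that $\theta$ is an isomorphism from $\Tor^R_r(k_\chi,k_\chi)$ to $\Tor^R_0(k_\chi,k_\chi)$. By naturality, $\theta$ is nonzero on $h(C)$, and hence on $h(\Psi F)$. So $F\notin\langle G\rangle_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
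Let $\MM$ be the manifold of Proposition~\ref{prop:manifold}. The upper bound is Theorem~\ref{thm:products}. By Proposition~\ref{prop:manifold}(2) and the K\"unneth formula, a connected covering space of $\MM^s\times T^j$ has a map to $T^{11s+j}$ that is nonzero on homology in degree $11s+j$. Proposition~\ref{prop:lower} then gives equality when $k$ is uncountable. For the last assertion, take $s=n-r$ and $j=n-12s\geq0$.
\end{proof}

\begin{remark}
The twisting in the construction of $\MM$ is essential. If we use trivial bundles $Y_c$ with their product trivializations, then Steps 2 and 4 of Proposition~\ref{prop:manifold} still produce a closed aspherical $12$-manifold from the same pieces. When $X$ is orientable, the formula in Step 5 defines a map of degree $\pm1$ from this manifold to $U^4$. A finite cover then maps to $T^{12}$ with degree $\pm1$, so over an uncountable field the Rouquier dimension is $12$.
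\end{remark}

\section{Questions}\label{sec:q}

\subsection{On the size of the gap}

We do not expect the constant $11/12$ to be optimal. By Theorem~\ref{thm:products}, a closed aspherical $4$-manifold with Higman-generated fundamental group would lower it to $3/4$. Proposition~\ref{prop:lower} shows that a much smaller ratio requires manifolds none of whose covers carry high-dimensional homology detected by a torus.

\begin{question}
Is there a constant $c>0$ such that $\Rdim\W(T^*M)\geq c\dim M$ for every closed aspherical manifold $M$?
\end{question}

\subsection{On a converse to Theorem~\ref{thm:covers}}

The product $\MM\times S^1$ has infinitely many finite covers, and yet \eqref{eq:BC} is strict for it. Its fundamental group is not residually finite.

\begin{question}
Does $\Rdim\W(T^*M)=\dim M$ hold for every closed aspherical manifold with residually finite fundamental group? In particular, does it hold for closed locally symmetric spaces whose fundamental groups have property~(T)?
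\end{question}

\subsection{On the choice of coefficients}

Uncountability of $k$ was used only to obtain \eqref{eq:generic}. We do not know whether equality holds in Theorem~\ref{thm:main} over $\mathbb Q$ or over a finite field.

\end{document}
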